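# Final coalgebras and completeness for Vietoris polynomial functors on all topological spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which Vietoris polynomial functors on Top have a final coalgebra, and which have a complete category of coalgebras. The constants are arbitrary spaces, and the compact and lower Vietoris functors may be mixed and nested. Every lower Vietoris polynomial functor has a complete category of coalgebras, and its terminal chain converges by stage ω+ω. This bound is sharp. If the compact Vietoris functor is used recursively, some binary product always fails to exist. A final coalgebra then exists exactly when the lower functor does not occur and all compact subspaces of the constants are Hausdorff. This answers a question of Adámek, Milius and Moss, and the question of Hofmann, Neves and Nora on products.

## 1. Introduction

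### 1.1 The functors

Compact spaces are not assumed Hausdorff. For an open set $U$, write $\Box U=\{K: K\subseteq U\}$ and $\Diamond U=\{K: K\cap U\ne\emptyset\}$.

- The *compact Vietoris space* $VX$ consists of all compact subsets of $X$, with the topology generated by the sets $\Box U$ and $\Diamond U$. On maps, $Vf(K)=f[K]$.
- The *lower Vietoris space* $HX$ consists of all closed subsets of $X$, with the topology generated by the sets $\Diamond U$. On maps, $Hf(C)=\overline{f[C]}$.

Both spaces contain the empty set. We consider the well-founded *terms*

$$t::=\mathrm{Id}\ \mid\ A\ \mid\ \prod_{i\in I}t_i\ \mid\ \coprod_{i\in I}t_i\ \mid\ t^B\ \mid\ Vt\ \mid\ Ht,$$

where $A$ is any space (a *constant*), $I$ is any set, and $B$ is a nonempty exponentiable space. Each term denotes an endofunctor of Top. These functors are closed under composition and include the Vietoris polynomial functors of [2, 3, 8]. We call a term without $V$ *lower*, and a term without $H$ *compact*.

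### 1.2 Previous results

Kupke, Kurz and Venema [11] constructed final coalgebras over Stone spaces. Hofmann, Neves and Nora [8] considered functors built by finite sums and products from Id, constants, and one of $V,H$. They proved the following.

- The category $\mathrm{Coalg}(F)$ over Top has equalisers. In the lower case it also has codirected limits. If neither $V$ nor $H$ occurs, it is complete.
- In the compact case, if $F$ restricts to Hausdorff spaces, then it has a final coalgebra, and the coalgebras of the restriction form a complete category.
- In the lower case, the same holds if $F$ restricts to stably compact spaces and spectral maps.

They left open the existence of products of Vietoris coalgebras. They also asked for the weakest setting in which Vietoris functors preserve codirected limits [8, §6].

Adámek, Milius and Moss [2, 3] extended the compact case to functors built with products, coproducts and composition. They showed that the terminal chain converges at $\omega$ when all constants are Hausdorff. They ask whether every Vietoris polynomial functor on Top has a final coalgebra [3, Open Problem 7.21(1)].

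On the lower side, Hofmann and Nora [9] describe the final $H$-coalgebra and prove completeness theorems over quantale-enriched compact Hausdorff spaces. Goubault-Larrecq [6] gives sufficient conditions for $H$ and related functors to preserve codirected limits.

### 1.3 New results

A space is *$k_1$-Hausdorff* if each of its compact subspaces is Hausdorff. Such a space is $T_1$. It need not be Hausdorff, as the cocountable topology on an uncountable set shows (see [10]).

A term is *reduced* if it contains no empty constant and no empty coproduct. Then $r(X)\neq\emptyset$ for every subterm $r$ and every nonempty $X$.

Nothing is lost by considering only reduced terms. If $t(1)=\emptyset$, then $t$ denotes the constant functor $\emptyset$, whose only coalgebra is empty. Otherwise we obtain a reduced term for an isomorphic functor as follows: whenever $r(1)=\emptyset$, delete $r$ if it is a summand, and replace $Vr$ or $Hr$ by $1$.

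**Definition.** An occurrence of a subterm is *exposed* if it is not inside the argument of any $H$. A term is

- *$V$-recursive* if some exposed occurrence of Id is inside the argument of some $V$;
- *separated* if it contains no $H$ and all its constants are $k_1$-Hausdorff.

**Theorem A.** *Let $F:\mathrm{Top}\to\mathrm{Top}$ be given by a reduced term $t$.*

**(I)** *If $t$ is not $V$-recursive, then the terminal chain of $F$ converges at $\omega+\omega$. All cofree coalgebras exist, and $\mathrm{Coalg}(F)$ is complete. The bound $\omega+\omega$ cannot be lowered for $FX=\mathbb Q\times X\times HX$.*

**(II)** *If $t$ is $V$-recursive and separated, then the terminal chain converges at $\omega$. The cofree coalgebra on a space $A$ exists if and only if $A$ is $k_1$-Hausdorff. Every small diagram of coalgebras with $k_1$-Hausdorff carriers has a limit in $\mathrm{Coalg}(F)$.*

**(III)** *If $t$ is $V$-recursive and not separated, then $F$ has no final coalgebra, and no cofree coalgebra on any nonempty space.*

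*In cases (II) and (III), every space that is not $k_1$-Hausdorff carries a coalgebra whose product with itself does not exist.*

In particular:

1. **Every lower Vietoris polynomial functor on Top has a complete category of coalgebras**, with no hypothesis on the constants.
2. **Each of $A\times VX$, $A+VX$ and $V(A\times X)$ has a final coalgebra if and only if $A$ is $k_1$-Hausdorff.** So the question in [3] has a negative answer. One may take for $A$ the Sierpiński space, or the one-point compactification of $\mathbb Q$, in which all compact sets are closed.
3. **$\mathrm{Coalg}(V)$ does not have binary products.** For all our functors, completeness, existence of binary products, and existence of all cofree coalgebras are equivalent.
4. The coalgebras of $VH$ and of $HV$ form complete categories, whereas $V\times H$ has no final coalgebra.

For $V$ we also answer the question about the weakest setting, in the following precise form.

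**Theorem B.** *The class of $k_1$-Hausdorff spaces is closed under $V$, and $V$ preserves codirected limits of such spaces. Conversely, let $\mathcal C$ be a class of spaces closed under $V$, such that $V$ preserves the limit in Top of every inverse sequence of members of $\mathcal C$ and continuous maps. Then every member of $\mathcal C$ is $k_1$-Hausdorff.*

Section 7 extends the classification to the upper Vietoris functor and to continuous valuations.

**Sources of ideas.** Continuing the terminal chain along monomorphisms after stage $\omega$ follows Worrell [14]. The approximation from below in §3 adapts the embedding–projection method of domain theory [13; 6, §5]. The positive half of Theorem B adapts arguments of Michael [12] and Zenor [15]. The negative results refine the usual combination of Lambek's lemma and Cantor's theorem. The failure of products for the powerset functor on Set is due to Gumm and Schröder [7].

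## 2. Preliminaries

### 2.1 Preservation properties

Write $x\le y$ if every open set containing $x$ contains $y$. Write $x\sim y$ if $x\le y\le x$. Continuous maps preserve both relations, and each $\sim$-class is an indiscrete subspace. Maps are ordered pointwise. Thus $f\le g$ if and only if $f^{-1}U\subseteq g^{-1}U$ for all $U$ in a subbase.

On $HX$ the order $\le$ is inclusion. So $HX$ is $T_0$ and has least element $\emptyset$. Joins in $HX$ are closures of unions, and every $Hf$ preserves them.

A cone $(f_i:X\to X_i)$ is *initial* if $X$ has the coarsest topology making all $f_i$ continuous. An initial cone with $T_0$ domain is jointly injective. For an initial cone over a codirected diagram, the sets $f_i^{-1}U$ with $U$ open in $X_i$ form a base closed under finite unions.

**Lemma 1.** *Each of the constructors $\prod,\coprod,(-)^B,V,H$, as a functor of its arguments, preserves*

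(a) *initial codirected cones,*

(b) *embeddings,*

(c) *the order on maps.*

*Hence so does every term.*

*Proof.* We use the identities

$$(Vf)^{-1}\Box U=\Box f^{-1}U,\qquad (Vf)^{-1}\Diamond U=\Diamond f^{-1}U,\qquad (Hf)^{-1}\Diamond U=\Diamond f^{-1}U. \tag{1}$$

(a) The case of products is clear. For coproducts, use the above base in each summand. A function $W\to X^B$ is continuous exactly when its transpose $W\times B\to X$ is, which gives the case of powers. For $V$ and $H$ we argue as in [8]. The operation $\Diamond$ preserves unions, and on compact sets $\Box$ preserves directed unions. So it suffices to let $U$ range over a base closed under finite unions, and (1) applies.

(b) A single map is a codirected cone, so initial maps are preserved. All constructors except $H$ clearly preserve injections. For $H$, use that an initial map with $T_0$ domain is injective.

(c) This is clear for products and coproducts, and follows from (1) for $V$ and $H$. For powers, suppose $u,v:B\to Y$ satisfy $u\le v$ pointwise. Let $\mathbb S=\{0<1\}$ be the Sierpiński space. The map $\mathbb S\times B\to Y$ given by $u$ at $0$ and $v$ at $1$ is continuous. Its transpose shows that $u\le v$ in $Y^B$. ∎

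**Lemma 2.** *The constructors $\prod,\coprod,(-)^B$ preserve codirected limits. The functor $V$ preserves limits of inverse sequences of embeddings.*

*Proof.* Products and powers are right adjoints. In the other cases, by Lemma 1(a), it suffices to check underlying sets. A compatible family in a codirected diagram of coproducts lies in a single summand. The limit of a decreasing sequence of subspaces is their intersection, and a compact subset of the intersection is the same thing as a compact set contained in each subspace. ∎

### 2.2 Coalgebras

A coalgebra is a continuous map $\xi:X\to FX$. A homomorphism $f:(X,\xi)\to(X',\xi')$ is a continuous map with $\xi' f=Ff\circ\xi$. By Lambek's lemma, the structure map of a final coalgebra is a homeomorphism.

The *terminal chain* has objects $Z_0=1$, $Z_{\alpha+1}=FZ_\alpha$, and $Z_\lambda=\lim_{\alpha<\lambda}Z_\alpha$ for limit ordinals $\lambda$. Its maps $p^\beta_\alpha:Z_\beta\to Z_\alpha$ satisfy $Fp^\beta_\alpha=p^{\beta+1}_{\alpha+1}$. It *converges at $\alpha$* if $p^{\alpha+1}_\alpha$ is a homeomorphism. We use the following standard facts [1, 4].

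- If the chain converges at $\alpha$, then it converges at all later stages, and $Z_\alpha$ carries a final coalgebra.
- It converges at a limit ordinal $\lambda$ exactly when $F$ preserves the limit defining $Z_\lambda$.
- Every coalgebra $(X,\xi)$ induces a cone $h_\alpha:X\to Z_\alpha$ with $h_{\alpha+1}=Fh_\alpha\circ\xi$.

A *cofree coalgebra* on $A$ is a coalgebra $C$ with a map $\varepsilon:C\to A$ such that, for every coalgebra $X$, each continuous map $X\to A$ equals $\varepsilon f$ for a unique homomorphism $f$. Equivalently, it is a final coalgebra for $A\times F$.

We need the following standard construction of limits.

**Lemma 3.** *Let $F$ preserve embeddings. Let $(X_i)$ be a small diagram of coalgebras, and let $(l_i:L\to X_i)$ be the limit of its carriers. If the cofree coalgebra on $L$ exists, then the diagram has a limit in $\mathrm{Coalg}(F)$.*

*Proof.* Let $(C,c,\varepsilon)$ be cofree on $L$. For a subspace $S\subseteq C$, regard $FS$ as a subspace of $FC$. Call $S$ *admissible* if $c[S]\subseteq FS$ and every $l_i\varepsilon|_S$ is a homomorphism. Both conditions are checked pointwise, so the union $S^*$ of all admissible subspaces is admissible.

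A cone of homomorphisms $f_i:X\to X_i$ determines a unique homomorphism $f:X\to C$ with $l_i\varepsilon f=f_i$ for all $i$. Its image $S$ satisfies $c[S]\subseteq FS$, and $X\to S$ is a surjective homomorphism. Since the $f_i$ are homomorphisms, so are the maps $l_i\varepsilon|_S$. Hence $S\subseteq S^*$, and the cone factors uniquely through $S^*$. ∎

## 3. Terms that are not V-recursive

Let $F$ be given by a term $t$, with terminal chain $(Z_\alpha)$.

**Lemma 4.** *For $\alpha\ge\omega$, the cone $(p^\alpha_m)_{m<\omega}$ is initial. Consequently, if $G=Hr$ for a term $r$, then $(Gp^\alpha_m)_{m<\omega}$ is jointly injective, and $Gp^\beta_\alpha$ is an embedding for all $\beta\ge\alpha$.*

*Proof.* The first claim is proved by induction on $\alpha$. It holds at $\omega$ by definition, at successors by Lemma 1(a), and at limits because initial cones compose. It follows that each $p^\beta_\alpha$ is initial. Now apply Lemma 1(a) to $G$, whose values are $T_0$. ∎

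**Lemma 5.** *Suppose $t$ is not $V$-recursive, and let $\alpha\ge\omega$. If every exposed subterm of the form $Hr$ preserves the limit $Z_{\alpha+\omega}=\lim_n Z_{\alpha+n}$, then the chain converges at $\alpha+\omega$.*

*Proof.* We prove two claims by induction on exposed subterms $s$:

1. $s$ preserves this limit.
2. If $s$ contains no exposed Id, then all maps $s(p^{\alpha+n+1}_{\alpha+n})$ are embeddings.

They are clear for Id and constants. For $Hr$ they hold by hypothesis and Lemma 4. They pass to products, coproducts and powers by Lemmas 1(b) and 2.

If $s=Vr$, then $r$ contains no exposed Id, since $t$ is not $V$-recursive. So the spaces $r(Z_{\alpha+n})$ form a sequence of embeddings with limit $r(Z_{\alpha+\omega})$, and Lemmas 1(b) and 2 apply again. Finally, take $s=t$. ∎

The functor $H$ does not preserve decreasing intersections in general, because dense subspaces can have empty intersection. The next proof shows that it does preserve the limits we need.

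**Proposition 6.** *If $t$ is not $V$-recursive, then the chain converges at $\theta=\omega+\omega$.*

*Proof.* **Step 1: a coalgebra structure on $Z_\omega$.** Replace each exposed subterm $Hr$ of $t$ by $1$, and call the resulting functor $F_0$. The new term contains no $H$, and no Id inside a $V$. By Lemma 2, $F_0$ preserves codirected limits.

Consider the natural maps $Hr\to1$ and $1\to Hr$, the second of which picks out $\emptyset$. Applying the constructors to them gives natural transformations $\varphi:F\to F_0$ and $\psi:F_0\to F$. By Lemma 1(c), $\psi\varphi\le\mathrm{id}$.

By naturality, the maps $\varphi_{Z_n}p^\omega_{n+1}:Z_\omega\to F_0Z_n$ form a cone. So there is a continuous map $\sigma_0:Z_\omega\to F_0Z_\omega$ with $F_0p^\omega_n\circ\sigma_0=\varphi_{Z_n}p^\omega_{n+1}$. Put $\sigma=\psi_{Z_\omega}\sigma_0:Z_\omega\to FZ_\omega$. Then

$$Fp^\omega_n\circ\sigma=\psi_{Z_n}\varphi_{Z_n}p^\omega_{n+1}\le p^\omega_{n+1}.$$

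Let $h_\alpha:Z_\omega\to Z_\alpha$ be the cone induced by $\sigma$. We have $h_0=p^\omega_0$, and $h_k\le p^\omega_k$ for all finite $k$, since inductively

$$h_{k+1}=Fh_k\circ\sigma\le Fp^\omega_k\circ\sigma\le p^\omega_{k+1}.$$

**Step 2: approximation from below.** For $n<\omega$, define

$$e_n=p^{\theta+n}_\theta\circ F^nh_\theta:\ Z_{\omega+n}\to Z_\theta .$$

For finite $k$,

$$p^\theta_{k+n}e_n=F^n(p^\theta_kh_\theta)=F^nh_k\le F^np^\omega_k=p^{\omega+n}_{k+n},$$

with equality when $k=0$. Therefore

$$p^\theta_me_n\le p^{\omega+n}_m\ \text{ for all }m<\omega,\quad\text{with equality if }m\le n. \tag{2}$$

**Step 3: every $G=Hr$ preserves the limit $Z_\theta=\lim_nZ_{\omega+n}$.** The comparison map $GZ_\theta\to\lim_nGZ_{\omega+n}$ is initial and has $T_0$ domain, so it is an embedding. It remains to prove that it is surjective.

Let $C_n\in GZ_{\omega+n}$ be a compatible family. For $m<\omega$, put $D_m=Gp^{\omega+n}_m(C_n)$, which does not depend on $n$. Define

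$$C=\bigvee_n Ge_n(C_n)\in GZ_\theta .$$

Then

$$Gp^\theta_m(C)=\bigvee_nG(p^\theta_me_n)(C_n)=D_m .$$

Indeed, by (2) and Lemma 1(c), every member of the last join is contained in $D_m$, and those with $n\ge m$ equal $D_m$.

Thus $Gp^\theta_{\omega+n}(C)$ and $C_n$ have the same image under every $Gp^{\omega+n}_m$. By Lemma 4 they are equal. This proves surjectivity, and Lemma 5 with $\alpha=\omega$ completes the proof. ∎

**Proposition 7.** *For $FX=\mathbb Q\times X\times HX$, the terminal chain does not converge before $\omega+\omega$.*

*Proof.* Consider the inverse sequence $(\mathbb Q^n)$ whose maps delete the last coordinate. Define $\psi_n:\mathbb Q^n\to Z_n$ and $\varphi_n:Z_n\to\mathbb Q^n$, starting from the identity of $1$, by

$$\psi_{n+1}(q,y)=(q,\psi_ny,\emptyset),\qquad \varphi_{n+1}(q,z,C)=(q,\varphi_nz).$$

By induction these maps commute with the bonding maps, and $\varphi_n\psi_n=\mathrm{id}$.

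Enumerate $\mathbb Q=\{q_1,q_2,\dots\}$ without repetition. Let $C_0=\mathbb Q^0$, and for $n\geq1$ let

$$C_n=\{(y_0,\dots,y_{n-1})\in\mathbb Q^n:\ y_k(y_0-q_k)=1\text{ for }1\le k<n\}.$$

This set is closed, and the coordinate $y_0$ identifies it homeomorphically with $\mathbb Q\setminus\{q_1,\dots,q_{n-1}\}$. So $C_{n+1}$ has dense image in $C_n$. However, there is no compatible sequence of points of the sets $C_n$, since its coordinate $y_0$ would differ from every $q_k$.

The nonempty closed sets $E_n=H\psi_n(C_n)$ form a compatible family. Hence the points $(0,\psi_n(0,\dots,0),E_n)\in Z_{n+1}$ determine a point of $Z_\omega$. Suppose this point equals $p^{\omega+1}_\omega(q,z,C)$. Then $Hp^\omega_n(C)=E_n$ for all $n$, so $C\neq\emptyset$. For $c\in C$, the points $\varphi_np^\omega_n(c)\in H\varphi_n(E_n)=C_n$ are compatible, a contradiction.

So $p^{\omega+1}_\omega$ is not surjective. If $f$ is not surjective, then neither is $Ff=\mathrm{id}\times f\times Hf$. Hence no $p^{\omega+n+1}_{\omega+n}$ is surjective. ∎

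## 4. Separation properties of iterated hyperspaces

**Lemma 8.** *Any space with a continuous injection into a $k_1$-Hausdorff space is $k_1$-Hausdorff. The class of $k_1$-Hausdorff spaces is closed under limits, coproducts, powers and $V$. Moreover, $V$ preserves codirected limits of such spaces.*

*Proof.* For the first claim, each compact subspace injects continuously into its image, which is Hausdorff.

A compact subset of a product lies in the product of its projections. This gives closure under products. Limits and powers inject continuously into products, so they are covered too. A compact subset of a coproduct meets each summand in a compact set, which gives closure under coproducts.

Let $X$ be $k_1$-Hausdorff and let $\mathcal K\subseteq VX$ be compact. Then $K=\bigcup\mathcal K$ is compact: if $(U_i)$ is a directed open cover of $K$, the sets $\Box U_i$ form a directed cover of $\mathcal K$, so one $U_i$ contains $K$. Thus $K$ is Hausdorff.

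The space $VK$ is Hausdorff as well. Indeed, let $K_1,K_2\in VK$ and $x\in K_1\setminus K_2$. Choose disjoint open sets $U\ni x$ and $W\supseteq K_2$ in $K$. Then $\Diamond U$ and $\Box W$ separate $K_1$ from $K_2$. By Lemma 1(b), $\mathcal K$ is a subspace of $VK$. So $VX$ is $k_1$-Hausdorff.

Finally, let $L=\lim X_i$ be a codirected limit of $k_1$-Hausdorff spaces. The map $VL\to\lim VX_i$ is initial and $VL$ is $T_1$, so it is an embedding. A point $(K_i)$ of $\lim VX_i$ is a codirected system of compact Hausdorff spaces with surjective bonding maps. The limit of such a system is compact and projects onto each $K_i$ [5, §3.2]. It is the required preimage in $VL$. ∎

**Corollary 9.** *If $t$ is separated, then its terminal chain converges at $\omega$.*

*Proof.* By Lemmas 2 and 8 and induction on terms, $F$ preserves $k_1$-Hausdorff spaces and their codirected limits. In particular it preserves the limit of the spaces $Z_n=F^n1$. ∎

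The converse rests on the fact that iterating $V$ turns any failure of the $k_1$-Hausdorff property into a failure of $T_0$.

**Lemma 10.**

(a) *If $X$ is not $k_1$-Hausdorff, then $V^2X$ is not $T_1$.*

(b) *If $X$ is not $T_1$, then $V^2X$ is not $T_0$.*

*Consequently, $X$ is $k_1$-Hausdorff if and only if $V^4X$ is $T_0$.*

*Proof.* (a) Since $V$ preserves embeddings, we may assume that $X$ is compact and has distinct points $x,y$ with no disjoint neighbourhoods. The set $\mathcal S=\{\{z\}:z\in X\}\subseteq VX$ is a continuous image of $X$, so it is compact.

We claim that $\{x,y\}$ lies in the closure of $\mathcal S$. Take a basic neighbourhood $\Box U_0\cap\Diamond U_1\cap\dots\cap\Diamond U_n$ of $\{x,y\}$. Each $U_i$ contains $x$ or $y$. The intersection of those containing $x$ meets the intersection of those containing $y$. So some point $z$ lies in every $U_i$, and $\{z\}$ belongs to the neighbourhood.

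Put $\mathcal S'=\mathcal S\cup\{\{x,y\}\}$, a compact set different from $\mathcal S$. Every open set containing $\mathcal S'$ contains $\mathcal S$. By the claim, every open set meeting $\mathcal S'$ meets $\mathcal S$. Hence $\mathcal S'\le\mathcal S$ in $V^2X$.

(b) Choose distinct points $a\le b$. In $VX$ we have three distinct points $\{a\}\le\{a,b\}\le\{b\}$. Consider the two sets

$$\{\{a\},\{b\}\}\qquad\text{and}\qquad\{\{a\},\{a,b\},\{b\}\}.$$

For each of them, an open set $\mathcal U\subseteq VX$ contains it exactly when $\{a\}\in\mathcal U$, and meets it exactly when $\{b\}\in\mathcal U$. So they are distinct $\sim$-equivalent points of $V^2X$.

The last assertion follows from (a), (b) and Lemma 8. ∎

**Proof of Theorem B.** The first part is in Lemma 8. For the converse, suppose some member of $\mathcal C$ is not $k_1$-Hausdorff. By Lemma 10, some member has a two-point indiscrete subspace.

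If $D\subseteq Y$ is indiscrete with $m$ points, then its $2^m-1$ nonempty subsets form an indiscrete subspace of $VY$. So for each $n$ there is $X_n\in\mathcal C$ with an indiscrete subspace that we identify with $\{0,1\}^n$.

Define $X_{n+1}\to\{0,1\}^n\subseteq X_n$ by deleting the last digit on $\{0,1\}^{n+1}$, and arbitrarily elsewhere. These maps are continuous because their images are indiscrete. The limit is the indiscrete space $\{0,1\}^\omega$.

We finish as in an example of [8]. The whole space and the set of eventually zero sequences are distinct compact sets with the same projections. So $V$ does not preserve this limit. ∎

## 5. Non-existence of final coalgebras and products

Both negative results come from the following obstruction.

**Lemma 11.** *Let $j:VY\to Y$ be a continuous injection. Suppose that for every $a\in Y$ there is $w\in Y$ with $w=j(\{w,a\})$. Then $Y$ is $k_1$-Hausdorff.*

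*Proof.* Write $\mathcal P^+D$ for the set of nonempty subsets of $D$. By Cantor's theorem, $\mathcal P^+D$ injects into $D$ only if $|D|\le1$.

Fix $a\in Y$ and choose $w$ as in the hypothesis. Let $D$ and $E$ be the $\sim$-classes of $w$ and $a$. For $M\in\mathcal P^+D$ and $N\in\mathcal P^+E$, the set $M\cup N$ is compact, being a union of two indiscrete subspaces. It is contained in the same open sets as $\{w,a\}$, and it meets the same open sets. Hence $M\cup N\sim\{w,a\}$, and so $j(M\cup N)\in D$.

If $D=E$, then $j$ injects $\mathcal P^+E$ into $E$, so $|E|=1$. Otherwise $D$ and $E$ are disjoint, and we obtain an injection $\mathcal P^+D\times\mathcal P^+E\to D$. This forces $|D|=1$, and then $|E|=1$.

Thus $Y$ is $T_0$. Since $V$ preserves injections, $j\circ Vj\circ V^2j\circ V^3j:V^4Y\to Y$ is a continuous injection. So $V^4Y$ is $T_0$, and Lemma 10 applies. ∎

Call a family of maps indexed by pointed spaces *pointed-natural* if it is natural with respect to continuous maps that preserve base points.

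**Lemma 12.** *Let $F$ be given by a reduced term $t$. For each exposed subterm $s$ there are pointed-natural embeddings $s(X)\to FX$. If $t$ is $V$-recursive, there are pointed-natural embeddings $\iota_X:VX\to FX$.*

*Proof.* For each subterm $r$, choose a point of $r(1)$. Its image under $r(x_0)$, where $x_0:1\to X$ is the base point, is a pointed-natural point of $r(X)$.

Follow the finite path from $s$ to the root of $t$. It passes through no $H$. At each step use the following embedding:

- at a coproduct, the injection of the summand;
- at a product, the map filling the other coordinates with the chosen points;
- at a power, the inclusion of constant maps, which is split by evaluation at a point of $B$;
- at $V$, the map $y\mapsto\{y\}$, under which both $\Box U$ and $\Diamond U$ pull back to $U$.

The composite proves the first claim.

If $t$ is $V$-recursive, it has an exposed subterm $Vr$ such that $r$ contains an exposed Id. The first claim gives embeddings $X\to r(X)$ and $Vr(X)\to FX$. Apply $V$ to the former and compose. ∎

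For the rest of this section, $t$ is reduced and $V$-recursive. For every pointed map $f:X\to X'$ and every compact $K\subseteq X$,

$$Ff(\iota_X K)=\iota_{X'}(f[K]). \tag{3}$$

**Proposition 13.** *If $F$ has a final coalgebra $(Z,\zeta)$, then $Z$ is $k_1$-Hausdorff and $t$ is separated.*

*Proof.* Since $F1\ne\emptyset$, the one-point space carries a coalgebra, so $Z\neq\emptyset$. Choose a base point of $Z$ and put $j=\zeta^{-1}\iota_Z:VZ\to Z$. This is an embedding.

Let $a\in Z$. Form $Z'=Z+\{*\}$, with the same base point. Extend the coalgebra structure of $Z$ to $Z'$ by $*\mapsto\iota_{Z'}\{*,a\}$. The unique homomorphism $h:Z'\to Z$ is the identity on $Z$, by finality. In particular it is pointed. By (3), the point $w=h(*)$ satisfies $\zeta(w)=\iota_Z\{w,a\}$, that is, $w=j(\{w,a\})$. By Lemma 11, $Z$ is $k_1$-Hausdorff.

By Lemma 12, $s(Z)$ embeds in $FZ\cong Z$ for each exposed subterm $s$. If $H$ occurred in $t$, an outermost occurrence would give an exposed subterm $Hr$. But $Hr(Z)$ is not $T_1$, since it has distinct points $\emptyset\le r(Z)$. So $H$ does not occur. All constants are therefore exposed, and hence $k_1$-Hausdorff. ∎

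**Proposition 14.** *Every space $X$ that is not $k_1$-Hausdorff carries an $F$-coalgebra whose product with itself does not exist.*

*Proof.* Choose a compact non-Hausdorff subspace $K\subseteq X$ and distinct points $x_1,x_2\in K$. Take $x_1$ as base point. Give $X$ the constant coalgebra structure with value $b=\iota_XK$.

Suppose that $(P,\gamma)$, with projections $\pi_1,\pi_2$, is a product of this coalgebra with itself. Let $\delta:X\to P$ be the diagonal homomorphism, and put $\Delta=\delta[K]$. Take $\delta(x_1)$ as base point of $P$, so that $\delta,\pi_1,\pi_2$ are pointed. By (3),

$$\gamma(d)=\iota_P\Delta\qquad\text{for all }d\in\Delta. \tag{4}$$

**Step 1: a Lambek lemma for $P$.** Put

$$T=\{y\in FP: F\pi_1(y)=F\pi_2(y)=b\},\qquad R=X\times X\times T .$$

We claim that $u=(\pi_1,\pi_2,\gamma):P\to R$ is a homeomorphism.

Give $R$ the coalgebra structure $(x,x',y)\mapsto Fu(y)$. Then $u$ and the two projections $r_1,r_2:R\to X$ are homomorphisms. So there is a homomorphism $v:R\to P$ with $\pi_iv=r_i$. Since $\pi_ivu=\pi_i$, we have $vu=\mathrm{id}$. Moreover,

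$$\gamma v(x,x',y)=Fv(Fu(y))=y,$$

so $uv=\mathrm{id}$. This proves the claim.

**Step 2: an injection $VY\to Y$.** Consider the subspaces

$$W=(\pi_1^{-1}K\cap\pi_2^{-1}K)\setminus\Delta,\qquad Y=\pi_1^{-1}\{x_1\}\cap\pi_2^{-1}\{x_2\}$$

of $P$. Since $x_1\ne x_2$, we have $Y\subseteq W$.

For $M\in VW$, the set $M\cup\Delta$ is compact, and both $\pi_i$ map it onto $K$. By (3), $\iota_P(M\cup\Delta)\in T$. So we can define

$$J:VW\to Y,\qquad J(M)=v\big(x_1,x_2,\iota_P(M\cup\Delta)\big).$$

This map is injective because $W\cap\Delta=\emptyset$. It is continuous because $M\mapsto M\cup\Delta$ is: the preimage of $\Box U$ is empty or $\Box(U\cap W)$, and the preimage of $\Diamond U$ is $VW$ or $\Diamond(U\cap W)$. Let $j:VY\to Y$ be the restriction of $J$.

**Step 3: $Y$ is $k_1$-Hausdorff.** Let $a\in Y$. Extend $\gamma$ to $P'=P+\{*\}$, with the same base point, by

$$*\mapsto\iota_{P'}(\{*,a\}\cup\Delta).$$

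Extend $\pi_i$ to $\pi_i':P'\to X$ by $*\mapsto x_i$. By (3), both $\pi_i'$ are homomorphisms. They induce a homomorphism $h:P'\to P$, which is the identity on $P$ by the universal property.

The point $w=h(*)$ lies in $Y$, and (3) gives $\gamma(w)=\iota_P(\{w,a\}\cup\Delta)$. Therefore $w=vu(w)=j(\{w,a\})$. By Lemma 11, $Y$ is $k_1$-Hausdorff.

**Step 4: $K$ injects continuously into $Y$.** Put $z=J(\emptyset)\in W$ and $y_0=\iota_P(\{z\}\cup\Delta)\in T$. Since $z\notin\Delta$, we have $y_0\ne\iota_P\Delta$.

For $k\in K$, the point $v(k,k,y_0)$ has both projections in $K$, and $\gamma$ sends it to $y_0$. By (4) it is not in $\Delta$, so it lies in $W$. Hence

$$k\mapsto J(\{v(k,k,y_0)\})$$

is a continuous injection $K\to Y$. By Step 3 and Lemma 8, the compact space $K$ is Hausdorff, a contradiction. ∎

## 6. Proof of Theorem A

The statements on final coalgebras and convergence are Propositions 6 and 7, Corollary 9, and Proposition 13.

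The empty coalgebra is cofree on $\emptyset$. If $A\neq\emptyset$, the term $A\times t$ is reduced. It is $V$-recursive exactly when $t$ is. It is separated exactly when $t$ is separated and $A$ is $k_1$-Hausdorff. Applying the results on final coalgebras to $A\times t$ gives all the statements on cofree coalgebras.

Completeness in (I) now follows from Lemmas 1(b) and 3. The limits in (II) exist by the same lemmas, since a limit of $k_1$-Hausdorff spaces is $k_1$-Hausdorff. The last assertion is Proposition 14. ∎

## 7. Other hyperspaces and valuations

Call a functor $G:\mathrm{Top}\to\mathrm{Top}$ a *guard* if it preserves initial codirected cones, all its values are $T_0$, and $GX$ is not $T_1$ when $X\ne\emptyset$. Besides $H$, there are two standard examples (see [6] for background).

- The upper Vietoris functor sends $X$ to its compact saturated subsets, including $\emptyset$. The subbasic open sets are the $\Box U$, and maps act by taking the saturation of the image.
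- The valuation functor sends $X$ to its continuous valuations. The subbasic open sets are $\{\nu:\nu(U)>c\}$, and maps act by pushforward.

In both examples the subbasic open sets separate points, and their formation commutes with inverse images and with directed unions in $U$. So the values are $T_0$, and the proof of Lemma 1(a) applies. For nonempty $X$ neither space is $T_1$: the saturation of a point lies below $\emptyset$, and the zero valuation lies below a Dirac valuation.

Now allow arbitrary guards as constructors in terms. Call an occurrence *exposed* if it is inside the argument of no guard. Call a term *separated* if it contains no guard and all its constants are $k_1$-Hausdorff.

**Theorem C.** *Theorem A holds for these terms, with the bound $\omega+\omega$ in (I) replaced by convergence at some ordinal.*

*Proof.* Lemma 1(a), Lemma 1(b), Lemmas 4 and 5, and §§4–6 use only those properties of $H$ that define a guard. So we only need a replacement for Proposition 6.

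Let $Gr$ be a subterm with $G$ a guard. By Lemma 4, the spaces $Gr(Z_\alpha)$ for $\alpha\ge\omega$ form a decreasing chain of subspaces of $Gr(Z_\omega)$. This chain is indexed by all ordinals from $\omega$ on, so it is eventually constant.

There is only a set of subterms. Hence there is one $\alpha\geq\omega$ from which all these chains are constant. Each such $Gr$ then preserves the limit $Z_{\alpha+\omega}=\lim_nZ_{\alpha+n}$. If $t$ is not $V$-recursive, Lemma 5 gives convergence at $\alpha+\omega$. ∎
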